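\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pf}[1]{\smallskip\noindent{\em Proof of #1:}}

\begin{document}

\title[Elastic waves outside trapping obstacles]
{Global existence of nonlinear elastic waves outside trapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small displacements of a homogeneous hyperelastic medium which satisfies the null condition and is clamped to a smooth obstacle in $\R^3$. Metcalfe and Thomases obtained global solutions when the obstacle is nontrapping. We show that small data give global solutions with uniform $t^{-1}$ decay if and only if the linearized operator has no compactly supported quasimodes of infinite order. We verify this condition for two classes of obstacles with trapped rays. These include any two disjoint smooth convex bodies, with no curvature assumption, and any number of disjoint balls with coplanar centers.
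\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the obstacles outside of which small nonlinear elastic waves with a null structure exist globally and decay like free waves. We give a necessary and sufficient condition, and we show that it holds for many obstacles which trap rays.

When there is no boundary, global existence under the null condition is due to Agemi \cite{A} and Sideris \cite{Si}. Later refinements concern regularity \cite{HZ,ZP} and scattering \cite{Z}. Without the null condition, small solutions can blow up \cite{J}. In exterior domains, Metcalfe and Thomases \cite{MT} proved global existence for nontrapping obstacles, relying on Yamamoto's exponential decay of local energy \cite{Y}. They remarked that their method would tolerate trapping if the local energy decayed fast enough, but that they knew of no such decay result. We know of none since.

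More is known for systems of scalar wave equations. Ikawa \cite{I1,I2} proved exponential decay, with loss of derivatives, outside certain unions of strictly convex bodies. Global existence under such a decay hypothesis was shown in \cite{MS,MNS,KK,LNS}. Polynomial resolvent bounds for other trapping obstacles were found in \cite{CSGS}. These linear results do not transfer to elasticity, because the boundary condition couples pressure waves to shear waves.

We now state the problem. Let $\K\subset\{|x|<1\}$ be the closure of an open subset of $\R^3$ with smooth boundary $\Gamma$, and assume that $\D=\R^3\setminus\K$ is connected. The unit normal $n$ on $\Gamma$ points into $\D$. For $c_1>c_2>0$, set
$$A=-c_2^2\Delta-\kappa\nabla\dv,\qquad \kappa=c_1^2-c_2^2,\qquad L=\partial_t^2+A.$$
Let $V(G)=V_3(G)+O(|G|^4)$, with $V_3$ a cubic form, be a smooth function of the $3\times3$ matrix $G$ near $0$. It is the nonquadratic part of the stored energy. With $S=V'$, the displacement solves
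\begin{equation}\label{main}
\begin{cases}
Lu=\dv S(\nabla u),\quad (t,x)\in\R_+\times\D,\\
u|_\Gamma=0,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g.
\end{cases}
\end{equation}
The null condition is
\begin{equation}\label{null}
V_3(b\otimes\xi)=0\quad\text{whenever } b\parallel\xi \text{ or } b\perp\xi .
\end{equation}
For an isotropic medium the case $b\perp\xi$ is automatic, as one sees by rotating through $\pi$ about $\xi$. Then \eqref{null} is the condition of \cite{MT}, where $V=V_3$. The data are \emph{compatible} if all of the functions $\partial_t^ku(0,\cdot)$, computed formally from \eqref{main}, vanish on $\Gamma$.

We say that $\K$ \emph{has quasimodes} if there are a sequence $\lambda\to\infty$ and fields $u_\lambda\in C^\infty(\overline\D;\R^3)$, supported in a fixed ball, such that
\begin{equation}\label{quasi}
u_\lambda|_\Gamma=0,\quad \|u_\lambda\|_{L^2}=1,\quad
\|(A-\lambda^2)u_\lambda\|_{H^k}=O(\lambda^{-\infty})\ \text{ for every }k.
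\end{equation}
With $\Omega=x\times\nabla$, our results are the following.

\begin{theorem}\label{thm1}
Assume \eqref{null}, and suppose that $\K$ has no quasimodes. Then there are $\ep_0,N,C>0$ with the following property. If $f,g\in C^\infty(\overline\D)$ are compatible and
\begin{equation}\label{data}
\sum_{|\alpha|+|\beta|\le N}\sup_{\D}\Bigl(\la x\ra|\nabla^\alpha\Omega^\beta f|
+\la x\ra^2|\nabla^\alpha\Omega^\beta(\nabla f,g)|\Bigr)\le\ep\le\ep_0,
\end{equation}
then \eqref{main} has a unique solution $u\in C^\infty([0,\infty)\times\overline\D)$, and
\begin{equation}\label{decay}
|\partial u(t,x)|+|\partial^2u(t,x)|\le C\ep(1+t+|x|)^{-1}.
\end{equation}
Conversely, if $\K$ has quasimodes, then no such $\ep_0,N,C$ exist, even if the right side of \eqref{decay} is replaced by $C\ep(1+t)^{-\sigma}$ with any $\sigma>0$.
\end{theorem}

\begin{theorem}\label{thm2}
The obstacle has no quasimodes, so that global existence and \eqref{decay} hold, in each of the following cases.
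\begin{enumerate}
\item[(a)] $\K$ is the union of two disjoint convex bodies.
\item[(b)] $x_3n_3\ge c\,n_3^2$ on $\Gamma$ for some $c>0$.
\end{enumerate}
\end{theorem}

Every obstacle in (a) is trapping, and the two bodies may even face each other along flat pieces. Case (b) contains every set $\{x_3^2\le\rho(x_1,x_2)\}$, where $\rho$ is smooth, is negative outside a compact set, and has $0$ as a regular value. Examples are solid tori and finite unions of disjoint balls centered in a plane. No separation or no-eclipse condition is needed.

Theorem \ref{thm1} contains the main theorem of \cite{MT}. Indeed, \eqref{quasi} gives
\begin{equation}\label{persist}
\cos(t\sqrt A)u_\lambda=\cos(t\lambda)u_\lambda+O_{L^2}(t\lambda^{-\infty}),
\end{equation}
so nontrapping obstacles have no quasimodes by \cite{Y}. Also, the smallness condition of \cite{MT} gives $|\nabla^\alpha f|\lesssim\ep\la x\ra^{-3/2-|\alpha|}$ and $|\nabla^\alpha g|\lesssim\ep\la x\ra^{-5/2-|\alpha|}$, which is stronger than \eqref{data}. Our $N$ depends on $\K$, and we do not track its size.

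Some obstacles do have quasimodes. Let $\K$ be a spherical shell of inner radius $a$ with a small hole at the north pole, and let $ka$ be the first positive zero of the spherical Bessel function $j_l$. The field
$$\Omega\bigl(j_l(k|x|)\,|x|^{-l}\,\mathrm{Re}\,(x_1+ix_2)^l\bigr),\qquad |x|\le a,$$
solves $Au=c_2^2k^2u$ and vanishes for $|x|=a$. After normalization it is exponentially small in $l$ where $|x_3|\ge a/2$, so a cutoff in $x_3$ gives \eqref{quasi}. Thus global existence with the bound \eqref{decay} fails for some connected exterior domains. We do not decide whether small solutions actually blow up there. Norm inflation for a related problem with stable trapping is proved in \cite{KM}.

For Theorem \ref{thm1} we follow Katayama and Kubo \cite{KK} in using weighted pointwise estimates and no scaling vector field. We derive these estimates from the Radon transform, as in the translation representation of \cite{LP}, since it separates the two wave families exactly. The loss of derivatives caused by trapping is recovered by interpolation with tame energy estimates.

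For Theorem \ref{thm2} we start from a degenerate Morawetz multiplier. In case (b) it is the field $x_3\partial_3$, used for the Helmholtz equation in \cite{CSGS}. For $A$, the resulting quadratic form contains a pressure--shear interaction with no sign. We move this interaction to the boundary, and then overcome it with exponential weights and a convexity argument in the spirit of \cite{FH}.

Section \ref{s2} contains the decay of local energy and the energy estimates. Theorem \ref{thm2} is proved in Section \ref{s3}, which is independent of the other sections. Section \ref{s4} contains the pointwise and null form estimates, and Theorem \ref{thm1} is proved in Section \ref{s5}.

\subsection{Notation}
We write $r=|x|$, $\omega=x/r$, $u'=\partial u=(\partial_tu,\nabla u)$, $\D_\rho=\D\cap\{r<\rho\}$ and $\|\cdot\|=\|\cdot\|_{L^2(\D)}$. The radial cutoff $\chi_\rho\in C_c^\infty(\{r<\rho+1\})$ equals $1$ for $r\le\rho$.

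Let $Z=\{\partial,\tilde\Omega\}$, where $\tilde\Omega$ is the Lie derivative along $\Omega$, acting on vector and matrix fields. These operators commute with $L$, $\nabla$ and $\dv$. We set $|v|_k=\sum_{|\alpha|\le k}|Z^\alpha v|$. Using $\Omega$ in place of $\tilde\Omega$ gives an equivalent quantity. The radial and transverse projections are $P_1=\omega\otimes\omega$ and $P_2=I-P_1$. For a matrix $G$, we put
$$\Pi_jG=G-(P_jG\omega)\otimes\omega .$$

A \emph{cell} is a set $I\times\D_2$ or $I\times\{m\le r\le m+1\}$, $m=2,3,\dots$, where $I$ is a time interval of length one. On cells of the second kind, $|v|_k$ is uniformly comparable to the sum of the derivatives of order at most $k$ in $(t,r,\omega)$. Hence the Sobolev and Gagliardo--Nirenberg inequalities for $Z$ hold uniformly on all cells, with respect to normalized measure.

\section{Local energy decay and energy estimates}\label{s2}

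\subsection{Local energy decay}
In this subsection, $\K$ has no quasimodes. For $0<\mathrm{Im}\,z\le1$, let $R(z)=(A-z^2)^{-1}$ be the Dirichlet resolvent, and let $R_0(z)$ be the resolvent on $\R^3$. The fundamental solution of $L$ is supported in $c_2t\le r\le c_1t$. Therefore, for any ball $B$, the operator $R_0(z):L^2(B)\to H^1(B)$ and each of its $z$-derivatives are bounded and continuous on $0\le\mathrm{Im}\,z\le1$. If $u=R(z)f$, then
\begin{equation}\label{outer}
(1-\chi_2)u=R_0(z)b,\qquad b=(1-\chi_2)f-[A,\chi_2]u .
\end{equation}
The next lemma is a version of the known passage from large resolvents to quasimodes; compare \cite{St}.

\begin{lemma}\label{res}
There is an $m$ such that $\|R(z)f\|_{H^1(\D_4)}\lesssim\la z\ra^m\|f\|$ for $f\in L^2(\D_4)$ and $0<\mathrm{Im}\,z\le1$.
\end{lemma}

\pf{Lemma \ref{res}}
We have $\|u\|_{H^1(\D_5)}\lesssim\la z\ra\|u\|_{L^2(\D_6)}+\|f\|$. So if the lemma fails, there is a sequence $u=R(z)f$ with $\|u\|_{L^2(\D_6)}=1$ and $\la z\ra^m\|f\|\to0$ for every $m$. By \eqref{outer}, $u=O(\la z\ra)$ in $H^1$ on bounded sets.

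Suppose that $z\to z_0$ along a subsequence. By compactness we obtain a nonzero solution of $(A-z_0^2)u=0$, $u|_\Gamma=0$, which equals $R_0(z_0)b$ for large $r$, with $b$ compactly supported. If $\mathrm{Im}\,z_0>0$, this contradicts $A\ge0$. If $z_0$ is real and nonzero, it contradicts Kupradze's theorem \cite{Ku} that a radiating solution in a connected exterior domain with zero boundary values vanishes. If $z_0=0$, then $u=O(r^{-1})$ and $\nabla u=O(r^{-2})$, and integration by parts gives $u=0$.

Hence $\lambda=|\mathrm{Re}\,z|\to\infty$. The imaginary part of $\la f,u\ra$ gives $(\mathrm{Im}\,z)\|u\|^2=O(\lambda^{-\infty})$. Let $v$ be $\dv u$ or a component of $\curl u$. For $r>4$ it solves $(c^2\Delta+z^2)v=0$, with $c=c_1$ or $c_2$, and $\|v\|_{H^2(r>5)}\lesssim\lambda^3\|u\|$. Put $\varrho=(1-5/r)_+$, and let $\Phi(r)$ satisfy $\Phi'=\varrho^M$ with $M\ge5$. Multiplying by $2\nabla\Phi\cdot\nabla\bar v+\Delta\Phi\,\bar v$ and taking real parts gives
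$$2\int\nabla^2\Phi(\nabla v,\nabla\bar v)=\frac12\int\Delta^2\Phi\,|v|^2+O(\lambda^{-\infty}).$$
Here $\nabla^2\Phi\ge r^{-2}\varrho^MI$. Multiplying the equation also by $r^{-2}\varrho^M\bar v$, we find
$$\lambda^2\int r^{-2}\varrho^M|v|^2\le C_M\int r^{-2}\varrho^{M-3}|v|^2+O(\lambda^{-\infty}).$$
The region $\varrho\ge\lambda^{-1/2}$ is absorbed on the left, and the rest contributes $O(\lambda^{2-(M-3)/2})$. Since $M$ is arbitrary, $v=O(\lambda^{-\infty})$ on compact subsets of $\{r>5\}$, together with its derivatives. The same then holds for $u=z^{-2}(c_2^2\curl\curl u-c_1^2\nabla\dv u)$.

Consequently the real or imaginary part $q$ of $\chi_6u$ satisfies $\|q\|\ge1/2$ and $\|(A-\lambda^2)q\|=O(\lambda^{-\infty})$. Choose an even real Schwartz function $\rho$ with $\rho(0)=1$ and $\hat\rho\in C_c^\infty$, and put
$$\tilde q=\bigl(\rho(\sqrt A-\lambda)+\rho(\sqrt A+\lambda)\bigr)q .$$
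By finite propagation speed, $\tilde q$ is supported in a fixed ball. By the spectral theorem and elliptic regularity, $\|\tilde q-q\|=O(\lambda^{-\infty})$, and $(A-\lambda^2)\tilde q=O(\lambda^{-\infty})$ in every $H^k$. So $\K$ has quasimodes, a contradiction.\qed

\begin{lemma}\label{led}
There is an $m_1$ with the following property. Let $u$ be smooth on $[0,T]\times\overline\D$, and let it vanish on $\Gamma$ and for $t$ near $0$. If $F=Lu$ is supported in $r\le3$, then for all $k$ and $0\le\nu\le1$,
$$\sup_{t\le T,\ r\le3}\la t\ra^\nu|u|_k\lesssim\sup_{t\le T,\ r\le3}\la t\ra^\nu|F|_{k+m_1}.$$
\end{lemma}

\pf{Lemma \ref{led}}
With $b$ as in \eqref{outer}, we have the following form of an identity of Vodev \cite{V}:
$$R'(z)f=(1-\chi_1)R_0'(z)b+R(z)\bigl(2z\chi_2R(z)f+[A,\chi_1]R_0'(z)b\bigr).$$
Indeed, both sides lie in the domain of $A$, and $A-z^2$ maps both to $2zR(z)f$. By Lemma \ref{res}, this identity and its derivative bound $R',R'':L^2(\D_4)\to H^1(\D_4)$ by a power of $\la z\ra$. For large $p$, the kernel
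$$\mathcal E(t)=\frac1{2\pi}\int_{\mathrm{Im}\,z=\eta}e^{-izt}(1-iz)^{-p}R(z)\,dz$$
is independent of $\eta\in(0,1]$ and vanishes for $t<0$. Integrating by parts twice and letting $\eta\to0$ shows that its norm is $O(\la t\ra^{-2})$. On $\D_4$ we have $\partial_t^ju=\mathcal E*(1+\partial_t)^p\partial_t^jF$, and convolution with $\la t\ra^{-2}$ preserves the rate $\la t\ra^{-\nu}$. This bounds $\partial_t^ju$ in $H^1(\D_4)$. Elliptic regularity and Sobolev embedding finish the proof.\qed

\subsection{Energy estimates}
No geometric assumption is needed here. By \eqref{data} and the equation,
\begin{equation}\label{initial}
|u'|_N(0,x)\lesssim\ep\la x\ra^{-2}.
\end{equation}

\begin{proposition}\label{energy}
Fix $M\ge3$ and let $N=4M+12$. Let $u$ be a smooth, compactly supported solution of \eqref{main} on $[0,T]$, $T\ge1$, whose data satisfy \eqref{data}. Suppose that $|u'|_1\le\delta/(1+t)$, where $\ep\le\delta$ and $\delta$ is small. Then for $I=[t,t+1]\subset[0,T]$,
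\begin{equation}\label{high}
\|u'\|_{H^N(I\times\D)}\lesssim\ep\la t\ra^{C\delta},\qquad
\sup_{I\times\D}|u'|_{M-3}\lesssim\delta\la t\ra^{C\delta}.
\end{equation}
\end{proposition}

\pf{Proposition \ref{energy}}
Let $\gamma=V''(\nabla u)$, which is symmetric, and
$$E[v]=\int_\D|\partial_tv|^2+c_2^2|\nabla v|^2+\kappa(\dv v)^2+\gamma\nabla v:\nabla v\,dx\approx\|v'\|^2 .$$
If $Lv-\dv(\gamma\nabla v)=F$, then
\begin{equation}\label{en}
\Bigl|\frac d{dt}E[v]\Bigr|\lesssim\|F\|E[v]^{1/2}+\delta\la t\ra^{-1}E[v]+\int_\Gamma|\partial_tv||\nabla v| .
\end{equation}
For $v=Z^\alpha u$, we have $F=\dv(Z^\alpha S(\nabla u)-\gamma Z^\alpha\nabla u)$. If $\alpha\ne0$, this is bounded by products of at least two factors $Z^\beta\nabla u$, each of order at most $|\alpha|$, and of total order at most $|\alpha|+1$. The Gagliardo--Nirenberg inequality, applied to $(\nabla u,Z\nabla u)$ on each cell, gives
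\begin{equation}\label{moser}
\|F\|_{L^2(I\times\D)}\lesssim\delta\la t\ra^{-1}\bigl\||\nabla u|_{|\alpha|}\bigr\|_{L^2(I\times\D)} .
\end{equation}
For $\alpha=0$ this is immediate. If $Z^\alpha=\partial_t^j$, only translations occur on the right.

Let $e=\sum_{j\le N}E[\partial_t^ju]$. By elliptic regularity for the Dirichlet problem,
$$\|u'\|_{H^N(I\times\D)}\lesssim\sup_Ie^{1/2}+\|Lu\|_{H^{N-1}(I\times\D)}.$$
The last term is $O(\delta\|u'\|_{H^N(I\times\D)})$ by Moser's inequality, and can be absorbed. The boundary term in \eqref{en} vanishes for $v=\partial_t^ju$. Thus $\sup_Ie\le e(t)+C\delta\la t\ra^{-1}\sup_Ie$. Iteration from \eqref{initial} proves the first bound in \eqref{high}.

Interpolating this bound with the hypothesis gives
$$\sup_{I\times\D_2}|u'|_M\lesssim\|u'\|_{L^2(I\times\D_2)}^{3/4}\|u'\|_{H^N(I\times\D_2)}^{1/4}\lesssim\delta\la t\ra^{-2/3}.$$
So $\tilde e=\sum_{|\alpha|\le M}E[Z^\alpha u]$ satisfies
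$$\sup_I\tilde e\le\tilde e(t)+C\delta\la t\ra^{-1}\sup_I\tilde e+C\delta^2\la t\ra^{-4/3}.$$
Hence $\tilde e\lesssim\delta^2\la t\ra^{C\delta}$, and Sobolev embedding on cells gives the second bound.\qed

\section{Boundary term estimates and trapping obstacles}\label{s3}

In this section we prove Theorem \ref{thm2}. The normalization $\K\subset\{r<1\}$ plays no role here.

\subsection{A convex weight}

\begin{lemma}\label{weight}
In both cases of Theorem \ref{thm2}, there are Euclidean coordinates $x=(y,z)$, with $y\in\R$ or $y\in\R^2$, and a smooth convex $\psi(z)\ge0$ with $\psi(0)=0$, such that $\phi=\frac12|y|^2+\psi(z)$ satisfies
\begin{equation}\label{G}
\partial_n\phi\ge c|n_y|^2\ \text{ on }\Gamma,\qquad \partial_n\phi>0\ \text{ on }\Gamma\cap\supp\psi .
\end{equation}
Here $\psi$ is regarded as a function on $\R^3$, and $n_y$ is the $y$-component of $n$.
\end{lemma}

\pf{Lemma \ref{weight}}
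In case (b), take $y=x_3$ and $\psi=0$.

In case (a), take $y\in\R^2$, and let $(0,\pm a)$ be a closest pair of points of the two bodies $\K_\pm$. Then $\K_\pm\subset\{\pm z\ge a\}$. For some $\eta>0$, the points $(0,\pm z)$ with $a<z\le a+2\eta$ are interior to $\K_\pm$. Choose a smooth odd $p$ with $0\le p'\le1$, $|p|\le a+2\eta$, and $p(z)=z$ for $|z|\le a+\eta$. Let $\psi'=z-p(z)$, so that $\nabla\phi=x-(0,p(z))$.

For $x\in\partial\K_\pm$, the point $(0,p(z))$ lies in $\K_\pm$, and it is an interior point if $|z|>a$. By convexity $\partial_n\phi\ge0$, with strict inequality for $|z|>a$. Near $\Gamma\cap\{|z|=a\}$, each boundary is a graph $|z|=a+q(y)$, with $q\ge0$ convex and $q(0)=0$. There $y\cdot\nabla q\ge q\gtrsim|\nabla q|^2$, the last inequality holding locally for any nonnegative $C^2$ function. This gives \eqref{G}.\qed

\subsection{Trace estimates}
For the rest of this section, suppose that $u=u_\lambda$ satisfies \eqref{quasi}. We seek a contradiction. Put $h=1/\lambda$, $\cP=h^2A-1$, and
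$$\|v\|_{(k)}=\sum_{j\le k}\|(h\nabla)^jv\|,\qquad\|v\|_{\Gamma,k}=\sum_{j\le k}\|(h\nabla)^jv\|_{L^2(\Gamma)} .$$
Let $\|v\|_{\tan,k}$ be the analogue of $\|v\|_{\Gamma,k}$ in which only tangential derivatives are taken.

\begin{lemma}\label{trace}
Let $v\in C^\infty(\overline\D)$ be supported in a fixed ball, and write $\cP v=hG$. For $k\ge2$,
\begin{align}
\|v\|_{(k)}&\lesssim\|v\|+h\|G\|_{(k)}+h^{1/2}\|v\|_{\tan,k},\label{t1}\\
\|v\|_{\Gamma,k}^2&\lesssim\|v\|_{\tan,k}^2+\|v\|_{(k)}^2+\|v\|_{(k)}\|G\|_{(k)}+h\|G\|_{(k)}^2.\label{t2}
\end{align}
Moreover, for each fixed $a\in C^\infty(\Gamma)$,
\begin{equation}\label{t3}
\|a\,\partial_nu\|_{\tan,k}\le C_k\|a\,\partial_nu\|_{L^2(\Gamma)}+O(h^\infty),
\end{equation}
where $C_k$ does not depend on $a$.
\end{lemma}

\pf{Lemma \ref{trace}}
For \eqref{t1}, subtract an extension of $v|_\Gamma$ to a layer of width $h$. Then use elliptic regularity and interpolation.

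For \eqref{t2}, extend $n$ smoothly, pair the equation with $n\cdot\nabla v$, and integrate by parts. The part of the boundary integrand which is quadratic in $h\partial_nv$ is $\frac12(c_2^2|h\partial_nv|^2+\kappa(n\cdot h\partial_nv)^2)$. Hence
$$\|h\partial_nv\|_{L^2(\Gamma)}^2\lesssim\|v\|_{\tan,1}^2+\|v\|_{(1)}^2+\|v\|_{(1)}\|G\| .$$
Apply this to $(hY_1)\cdots(hY_j)v$, where $j<k$ and the $Y_i$ are vector fields tangent to $\Gamma$. The commutator with $\cP$ contributes $O(\|v\|_{(j+1)})$ to $G$. Higher normal derivatives are given by the equation, and $\|hG\|_{\Gamma,k-2}^2\lesssim h\|G\|_{(k)}^2$. This proves \eqref{t2}.

For \eqref{t3}, we use the semiclassical calculus on $\Gamma$; see \cite{Zw}. In a collar of $\Gamma$, let $\Theta$ be $\vartheta(-h^2\Delta_\Gamma)$ times a cutoff in the normal variable which equals $1$ near $\Gamma$. Here $\vartheta$ is smooth, is supported in $(C_0,\infty)$, and equals $1$ on $[2C_0,\infty)$. If $C_0$ is large, then $\la\cP\Theta u,\Theta u\ra\gtrsim\|\Theta u\|_{(1)}^2$, because $\Theta u$ vanishes on $\Gamma$. Commuting $\Theta$ with $\cP$ gives
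$$\|\Theta u\|_{(1)}\lesssim h\|\tilde\Theta u\|_{(1)}+O(h^\infty),$$
where $\tilde\Theta$ has the same form with larger cutoffs. By iteration and interpolation, $\Theta u=O(h^\infty)$ in every Sobolev norm. So, up to $O(h^\infty)$, the function $\partial_nu$ lies in the spectral subspace $-h^2\Delta_\Gamma\le2C_0$, and $a\,\partial_nu$ lies in the subspace $-h^2\Delta_\Gamma\le3C_0$. This proves \eqref{t3}.\qed

\smallskip
Fix $\zeta\in C_c^\infty(\R^3;[0,1])$ which vanishes near $\supp\psi$ and equals $1$ near $\Gamma\cap\{\partial_n\phi=0\}$. Then $(1-\zeta)^2+|n_y|^2\lesssim\partial_n\phi$ on $\Gamma$. Define
$$e^2=1+\|\nabla_yu\|^2+\int_\Gamma\partial_n\phi\,|\partial_nu|^2 .$$
For every $k$, we have
\begin{equation}\label{sizes}
\begin{gathered}
\|u\|_{(k)}+\|u\|_{\Gamma,k}\lesssim1,\qquad
\|\nabla_yu\|_{(k)}+\|\nabla_yu\|_{\Gamma,k}\lesssim e,\\
\|(1-\zeta)(h\nabla)^ku\|_{L^2(\Gamma)}\lesssim he .
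\end{gathered}
\end{equation}
The first two bounds follow from Lemma \ref{trace}, since $\nabla_y$ commutes with $\cP$ and $\nabla_yu=\partial_nu\otimes n_y$ on $\Gamma$. For the third, the equation expresses $(h\nabla)^ku|_\Gamma$, up to $O(h^\infty)$, as a tangential semiclassical differential operator applied to $h\partial_nu$. Commuting $1-\zeta$ through this operator costs $O(h)$, and then \eqref{t3} applies.

\subsection{The pressure--shear interaction}
Set
$$d=\dv u,\qquad s=c_2^2h^2\curl\curl u,\qquad U=(c_2u,\sqrt\kappa\,c_1hd).$$
Up to $O(h^\infty)$ in every Sobolev norm,
\begin{equation}\label{helm}
u=-c_1^2h^2\nabla d+s,\qquad c_1^2h^2\Delta d=-d,\qquad c_2^2h^2\Delta s=-s .
\end{equation}
Let $\Phi$ be a smooth increasing function of $\phi$. Put $\cM=2\nabla\Phi\cdot\nabla+\Delta\Phi$ and
$$Bv=\sum_i[\partial_i,\cM]v^i=2\sum_{i,j}\partial_i\partial_j\Phi\,\partial_jv^i+\nabla\Delta\Phi\cdot v .$$

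\begin{lemma}\label{mult}
With a constant $C$ independent of $\Phi$,
\begin{multline}\label{mi}
\int_\D\Bigl(2\nabla^2\Phi(\nabla U,\nabla U)+\tfrac12\nabla\Delta\Phi\cdot\nabla|U|^2\Bigr)
+c_2^2\int_\Gamma\partial_n\Phi\,|\partial_nu|^2\\
\le C\int_\Gamma\zeta^2\bigl(|hd|+|h^2\nabla d|\bigr)\bigl(|Bs|+|h\nabla Bs|\bigr)+C_\Phi\,he^2 .
\end{multline}
\end{lemma}

\pf{Lemma \ref{mult}}
Pairing $(A-\lambda^2)u$ with $\cM u$ gives the Rellich identity
\begin{multline*}
\int_\D\Bigl(2c_2^2\nabla^2\Phi(\nabla u,\nabla u)+\tfrac12c_2^2\nabla\Delta\Phi\cdot\nabla|u|^2+\kappa\,d\,Bu\Bigr)\\
+\int_\Gamma\partial_n\Phi\,(c_2^2|\partial_nu|^2+\kappa d^2)=O(h^\infty).
\end{multline*}
We insert the first formula of \eqref{helm} into $Bu$. For the pressure part,
$$-\int_\D d\,B\nabla d=\int_\D\Bigl(2\nabla^2\Phi(\nabla d,\nabla d)+\tfrac12\nabla\Delta\Phi\cdot\nabla d^2\Bigr)+2\int_\Gamma d\,\nabla^2\Phi(n,\nabla d).$$
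After multiplication by $\kappa c_1^2h^2$, the interior terms complete the left side of \eqref{mi}. The boundary term becomes $O(he^2)$. To see this, use $1\le2\zeta^2+2(1-\zeta)^2$ and \eqref{sizes}. On $\supp\zeta$ the function $\Phi$ depends only on $y$, so there the integrand is $O(|n_y||\partial_nu||\nabla_yd|)$.

It remains to bound $\int d\,Bs$. For any differential operator $\tilde B$ from vectors to scalars, \eqref{helm} gives
$$(c_2^{-2}-c_1^{-2})\int_\D d\,\tilde Bs=h^2\int_\D(\Delta d\,\tilde Bs-d\,\tilde B\Delta s)+O(h^\infty).$$
Since $c_1\ne c_2$, Green's formula yields
$$\Bigl|\int_\D d\,\tilde Bs\Bigr|\lesssim\int_\Gamma\bigl(|hd|+|h^2\nabla d|\bigr)\bigl(|\tilde Bs|+|h\nabla\tilde Bs|\bigr)+\Bigl|\int_\D d\,h^2[\Delta,\tilde B]s\Bigr|+O(h^\infty).$$
Apply this successively to $B$, $h^2[\Delta,B]$ and $h^4[\Delta,[\Delta,B]]$, which have orders $1$, $2$ and $3$. By \eqref{sizes}, the third boundary integral and the final interior integral are $O(h)$. Off $\supp\psi$, the operator $[\Delta,B]$ contains only $y$-derivatives, so the second boundary integral is $O(he)$. In the first boundary integral, the part with weight $(1-\zeta)^2$ is $O(he^2)$. What is left is the right side of \eqref{mi}.\qed

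\subsection{Proof of Theorem \ref{thm2}}
\emph{Step 1: $e=O(1)$.} Take $\Phi=\phi$ in \eqref{mi}. We have $\nabla^2\phi(\nabla U,\nabla U)\ge|\nabla_yU|^2$. The term with $\nabla\Delta\phi$ is $O(1)$ after an integration by parts. On $\supp\zeta$, the operator $B$ contains only $y$-derivatives. So \eqref{sizes} gives $e^2\lesssim1+e+he^2$, and hence $e=O(1)$.

\smallskip
\emph{Step 2: exponential weights.} For $\tau\ge1$, put
$$W=e^{\tau\phi}U,\qquad T=2\nabla\phi\cdot\nabla+\Delta\phi .$$
We claim that, for $h$ small depending on $\tau$,
\begin{equation}\label{key}
\|TW\|^2\lesssim\tau\|W\|^2 .
\end{equation}
From now on, the constants in $\lesssim$ are independent of $\tau$ and $h$, while $O(h)$ and $o(1)$ refer to $h\to0$ with $\tau$ fixed. Note that $\|W\|\ge c_2$.

Take $\Phi=e^{2\tau\phi}/2\tau$, so that $\cM=e^{\tau\phi}Te^{\tau\phi}$. The first integrand in \eqref{mi} equals
$$2\nabla^2\phi(\nabla W,\nabla W)+2\tau^2\nabla^2\phi(\nabla\phi,\nabla\phi)|W|^2-\tfrac12\Delta^2\phi\,|W|^2+\tau|TW|^2+\dv(Y|U|^2),$$
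where $Y$ is a smooth vector field with no $z$-component off $\supp\psi$. This is the usual Carleman identity. It comes from computing $\la-\Delta U,\cM U\ra$ for test functions by means of $-e^{\tau\phi}\Delta e^{-\tau\phi}=-\Delta-\tau^2|\nabla\phi|^2+\tau T$. On $\Gamma$ we have $|U|\lesssim h|\partial_nu|$ and $|Y\cdot n|\le C_\tau(|n_y|+1-\zeta)$. So the divergence contributes $O(h)$, by Step 1. If we set
$$Q^2=\|\nabla_yW\|^2+\tau\|TW\|^2+\tau^2\|W\|^2+\int_\Gamma e^{2\tau\phi}\partial_n\phi\,|\partial_nu|^2,$$
then \eqref{mi} gives
\begin{equation}\label{Q}
Q^2\lesssim\tau^2\|W\|^2+J_1J_2+o(1),
\end{equation}
where $J_1$ and $J_2$ are the $L^2(\Gamma)$ norms of
$$\zeta e^{\tau\phi}(|hd|+|h^2\nabla d|)\quad\text{and}\quad\zeta e^{-\tau\phi}(|Bs|+|h\nabla Bs|).$$

Let $m=e^{\tau|y|^2/2}$. Then $m\le e^{\tau\phi}$, with equality off $\supp\psi$. To estimate $J_1$ without losing a power of $\tau$, we weight the two wave families separately. Put
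$$v_0=-c_1^2h^2\nabla(md)+c_2^2h^2\curl(m\curl u).$$
Then $v_0=mu+O(h)$ in all of the norms above. The commutator $[\Delta,m]$ contains only $y$-derivatives, so $\|\cP v_0\|_{(k)}=O(h^2)$ by \eqref{sizes} and Step 1. Lemma \ref{trace} applied to $v_0$ gives
\begin{equation}\label{J1}
\|mu\|_{(k)}+\|mu\|_{\Gamma,k}\lesssim\|W\|+o(1),\qquad\text{and so}\qquad J_1\lesssim\|W\|+o(1).
\end{equation}

We turn to $J_2$. Off $\supp\psi$ we have $T=2y\cdot\nabla_y+\mathrm{const}$, and
$$e^{-\tau\phi}Bs=\sum_i\bigl(2\tau y_i(T+1)+2\partial_{y_i}\bigr)(ms^i),$$
where the sum runs over the $y$-components. Let $v_1=\zeta T(mu)$ and $v_2=\zeta\nabla_y(mu)$. By \eqref{sizes}, moving the factors $h\nabla$ in $s$ to the left costs $O(h)$. Thus
\begin{equation}\label{J2}
J_2\lesssim\tau\|v_1\|_{\Gamma,3}+\|v_2\|_{\Gamma,3}+\tau\|W\|+o(1).
\end{equation}
On $\Gamma$ we have $v_1=2\zeta m(y\cdot n_y)\partial_nu$ and $v_2=\zeta m\,\partial_nu\otimes n_y$. So \eqref{G} and \eqref{t3} give $\|v_i\|_{\tan,k}\lesssim Q+o(1)$. For any fixed cutoff $\tilde\zeta$ vanishing near $\supp\psi$, \eqref{t1} and \eqref{sizes} give
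$$\|\tilde\zeta T(mu)\|_{(k)}\lesssim\|TW\|+o(1),\qquad\|\tilde\zeta\nabla_y(mu)\|_{(k)}\lesssim\|\nabla_yW\|+o(1).$$

Next,
$$\cP(mu)=h\tau\sum_{i,j}y_iC_{ij}\,h\partial_j(mu)+h^2C_\tau(y)u+O(h^\infty),$$
with constant matrices $C_{ij}$ and a smooth matrix $C_\tau(y)$. Off $\supp\psi$, the operator $h^{-1}[\cP,T]$ is a constant coefficient combination of the entries of $h\nabla\nabla_y$. The operator $h^{-1}[\cP,\zeta]$ is of first order in $h\nabla$. Hence $\cP v_i=hG_i$, where
\begin{align*}
\|G_1\|_{(k)}&\lesssim\tau\|TW\|+\tau\|W\|+\|\nabla_yW\|+o(1),\\
\|G_2\|_{(k)}&\lesssim\tau\|\nabla_yW\|+\tau\|W\|+o(1).
\end{align*}
For small $h$, \eqref{t2} now gives $\|v_1\|_{\Gamma,3}\lesssim Q$ and $\|v_2\|_{\Gamma,3}\lesssim\tau^{1/2}Q$. So $J_2\lesssim\tau Q$ by \eqref{J2}. Then \eqref{Q} and \eqref{J1} give $Q^2\lesssim\tau^2\|W\|^2+\tau\|W\|Q$. Thus $Q\lesssim\tau\|W\|$, which implies \eqref{key}.

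\smallskip
\emph{Step 3: the contradiction.} Along a subsequence, $|U|^2dx$ converges weakly to a compactly supported measure $\mu$. Since $1=\|u\|^2\le2\|yu\|\|\nabla_yu\|$, Step 1 shows that $\int\phi\,d\mu>0$.

Let $\la\cdot\ra_\tau$ denote the average with respect to $e^{2\tau\phi}\mu$, and let $a(\tau)=\la\phi\ra_\tau$. The function $a$ is positive and bounded, and $a'=2\la(\phi-a)^2\ra_\tau\ge0$. Because $W\cdot TW=\dv(|W|^2\nabla\phi)$,
$$\int_\D|\nabla\phi|^2|W|^2=-\int_\D(\phi-a)\,W\cdot TW+O(h^2),$$
where the boundary term was bounded by Step 1. Apply the Schwarz inequality and \eqref{key}, and let $h\to0$. This gives $\la|\nabla\phi|^2\ra_\tau^2\lesssim\tau a'(\tau)$.

By convexity, $\phi\le x\cdot\nabla\phi\lesssim|\nabla\phi|$ on $\supp\mu$. Therefore $a'(\tau)\gtrsim a(1)^4/\tau$ for all $\tau\ge1$. This contradicts the boundedness of $a$.\qed

\section{Pointwise estimates and null form estimates}\label{s4}

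In this section $\nu\in\{3/4,1\}$. Let
$$w_\nu=\la r\ra^{-1}\sum_{j=1,2}\la c_jt-r\ra^{-\nu}+\la t+r\ra^{-7/4},\qquad w=w_{3/4},$$
and note that $w_1\lesssim\la t+r\ra^{-1}$. With $c_0=\frac13\min(c_2,c_1-c_2)$, let
$$\Lambda_j=\{r\ge2,\ |r-c_jt|\le c_0t\}.$$
On $\Lambda_j$ we have $r\approx t$ and $w\approx t^{-1}\la c_jt-r\ra^{-3/4}$. Taking suprema over $0\le t\le T$ and over $\R^3$ or $\D$, we define
\begin{align*}
\|u\|_{k,\nu}&=\sup\frac{|u'|_k}{w_\nu}+\sum_j\sup_{\Lambda_j}t^{7/4}|\Pi_j\nabla u|_k+\sup_{r\le3}\la t\ra^\nu|u|_k,\\
[F]_{k,\nu}&=\sup\la t+r\ra^{\nu-1}\frac{|F|_k}{w^2}+\sum_j\sup_{\Lambda_j}t^{\nu+3/4}\frac{|P_jF|_k}{w}.
\end{align*}
All functions below are smooth and vanish for large $r$. The constants do not depend on $T$ or on the supports.

\subsection{Pointwise estimates in $\R^3$}

\begin{lemma}\label{free}
If $Lv=F+F_0$ on $[0,T]\times\R^3$, with $F_0$ supported in $r\le3$, then
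$$\|v\|_{k,\nu}\lesssim[F]_{k+4,\nu}+\sup\la t\ra^\nu|F_0|_{k+4}+\sup\la x\ra^2|v'|_{k+4}(0,x).$$
\end{lemma}

\pf{Lemma \ref{free}}
We normalize the right side to be $1$. The fields $Z$ commute with $P_j$ and $\Pi_j$ up to $O(1/r)$, and $w\lesssim1/t$ on $\Lambda_j$. So it suffices to treat $k=0$.

For a function $q$ on $S^2$, let $\cA q(\xi;\theta)$ be $2\pi$ times its mean over the circle $\{\omega\cdot\theta=\xi\}$. Then $\cA q(\pm1;\theta)=2\pi q(\pm\theta)$. Moreover $|\partial_\xi\cA q|\lesssim\sup|\Delta_{S^2}q|$, because
$$(1-\xi^2)\partial_\xi\cA q=\int_{\omega\cdot\theta<\xi}\Delta_{S^2}q=-\int_{\omega\cdot\theta>\xi}\Delta_{S^2}q .$$
The Radon transform $\cR F(s,\theta)=\int_{x\cdot\theta=s}F$ equals $\int_{|s|}^\infty\cA[F(\rho\,\cdot)](s/\rho;\theta)\,\rho\,d\rho$. Hence
\begin{equation}\label{r1}
\partial_s\cR F(s,\theta)=-2\pi sF(s\theta)+O\Bigl(\int_{|s|}^\infty\sup_{r=\rho}|F|_2\,d\rho\Bigr).
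\end{equation}
Similarly, for a function $b(s,\theta)$, integration by parts in $\xi=\omega\cdot\theta$ gives
\begin{multline}\label{r2}
\int_{S^2}(\partial_sb)(x\cdot\theta,\theta)\,d\theta=\frac{2\pi}r\bigl(b(r,\omega)-b(-r,-\omega)\bigr)\\
+O\Bigl(r^{-2}\int_{-r}^r\sup_\theta|\Delta_{S^2}b|\,ds\Bigr).
\end{multline}

Set $a_j=P_j(\theta)\,\partial_s(\partial_t-c_j\partial_s)\cR v$. Then
\begin{equation}\label{transport}
(\partial_t+c_j\partial_s)a_j=P_j(\theta)\,\partial_s\cR(F+F_0).
\end{equation}
The inversion formula $v=-\frac1{8\pi^2}\int\partial_s^2\cR v\,d\theta$ and the evenness of $\cR v$ give
\begin{equation}\label{invert}
v=\sum_j\frac1{8\pi^2c_j}\int_{S^2}a_j\,d\theta,\qquad
(\partial_tv,\nabla v)=\sum_j\frac1{8\pi^2c_j}\int_{S^2}\partial_s(-c_ja_j,\,a_j\otimes\theta)\,d\theta,
\end{equation}
where the integrands are evaluated at $s=x\cdot\theta$.

We claim that
\begin{equation}\label{aj}
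|a_j|+|\partial_sa_j|+\sum_{|\beta|\le2}|\Omega_\theta^\beta a_j|\lesssim\la s-c_jt\ra^{-\nu}.
\end{equation}
Replacing $v$ by $\partial_iv$ or $\tilde\Omega v$ replaces $a_j$ by $\theta_i\partial_sa_j$ or $\tilde\Omega_\theta a_j$. So it is enough to bound $a_j$ using two derivatives of the data and the sources.

We integrate \eqref{transport} along the line $s=\sigma+c_jt$, on which $\la t+|s|\ra\approx\la t+|\sigma|\ra$. By \eqref{r1}, the initial value is $O(\la\sigma\ra^{-1})$. The term $F_0$ contributes only while $|s|\le3$, and it gives $O(\la\sigma\ra^{-\nu})$. Considering $r\ge c_2t/2$ and $r\le c_2t/2$ separately, we see that
$$|F|_2\lesssim\la t+r\ra^{-1-\nu}\sum_i\la c_it-r\ra^{-3/2}+\la t+r\ra^{-\nu}\la r\ra^{-5/2}.$$
Thus \eqref{r1} gives, on the line,
$$|\partial_s\cR F|\lesssim\la t+|\sigma|\ra^{-1-\nu}+\la\sigma\ra^{-\nu}\la s\ra^{-3/2}+\la\sigma\ra^{-\nu}\sum_i\la c_it-|s|\ra^{-3/2},$$
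and the last sum comes only from the term $sF(t,s\theta)$.

Each term has integral $O(\la\sigma\ra^{-\nu})$, except for the term $i=j$ on $s>0$, which is constant. That term is acceptable for $t\le C\la\sigma\ra$. If $C$ is large and $t\ge C\la\sigma\ra$, then $(t,s\theta)\in\Lambda_j$. There we use instead
$$|sP_jF(t,s\theta)|\lesssim t^{-\nu-3/4}\la\sigma\ra^{-3/4},$$
whose integral over this range is $O(\la\sigma\ra^{-\nu-1/2})$. This proves \eqref{aj}.

For $r\le3$, \eqref{invert} and \eqref{aj} give $|v|+|v'|\lesssim\la t\ra^{-\nu}$. For $r\ge2$, we apply \eqref{r2} to \eqref{invert}. The terms at $s=r$ are $O(r^{-1}\la c_jt-r\ra^{-\nu})$. The terms at $s=-r$ and the remainders are
$$O(r^{-1}\la t+r\ra^{-\nu}+\la t+r\ra^{-7/4}).$$
So $|v'|\lesssim w_\nu$. On $\Lambda_j$, every term of $\nabla v$ is $O(t^{-7/4})$, except for a multiple of $a_j(t,r,\omega)\otimes\omega$. That term is annihilated by $\Pi_j$.\qed

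\subsection{Pointwise estimates in $\D$}
We pass to the exterior domain by the cutoff method of \cite{ST,KK}.

\begin{proposition}\label{ext}
Suppose that $\K$ has no quasimodes. There is an $\ell$ such that, if $u|_\Gamma=0$ and $T\ge1$, then for every $k$,
$$\|u\|_{k,\nu}\lesssim[Lu]_{k+\ell,\nu}+\sup\la x\ra^2|u'|_{k+\ell}(0,x)+\sup_{t\le1,\ r\le4}|u|_{k+\ell}.$$
\end{proposition}

\pf{Proposition \ref{ext}}
Subtract $\beta(t)\chi_3u$ from $u$, where $\beta=1$ for $t\le1/2$ and $\beta=0$ for $t\ge1$. The resulting errors are controlled by the last term. We may therefore assume that $u=0$ for $t\le1/2$, $r\le3$.

Let $F=Lu$, and let $v$ solve $Lv=(1-\chi_1)F$ in $\R^3$ with the same data as $u$. Lemma \ref{free} bounds $v$. The function $u_1=u-(1-\chi_1)v$ vanishes on $\Gamma$ and for small $t$, and
$$Lu_1=\bigl(1-(1-\chi_1)^2\bigr)F+[L,\chi_1]v .$$
This source is supported in $r\le2$ and decays like $\la t\ra^{-\nu}$, together with its derivatives. By Lemma \ref{led}, $u_1$ has the same decay for $r\le3$. So $(1-\chi_1)u_1$ solves an equation in $\R^3$ with zero data and a source of the type $F_0$, and Lemma \ref{free} bounds it. Each step loses a fixed number of derivatives, and $u=(1-\chi_1)v+(1-\chi_1)u_1+\chi_1u_1$.\qed

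\subsection{Null form estimates}

\begin{lemma}\label{nullform}
Assume \eqref{null}, and let $\eta=(1-\nu)/2$. Suppose that $\delta$ is small, that $|\nabla u|_{k+1}\le\delta\la t+r\ra^\eta w$, and that $|\Pi_j\nabla u|_{k+1}\le\delta t^{\eta-7/4}$ on $\Lambda_j$ for $j=1,2$. Then
$$[\dv S(\nabla u)]_{k,\nu}\lesssim\delta^2 .$$
\end{lemma}

\pf{Lemma \ref{nullform}}
Since $\la t+r\ra^\eta w\lesssim1$, we have $|S(\nabla u)|_{k+1}\lesssim\delta^2\la t+r\ra^{2\eta}w^2$. This bounds the first term in the norm.

Differentiating \eqref{null} in $b$ gives $P_jV_3'(b\otimes\omega)\omega=0$ for $b$ in the range of $P_j$. The matrix $G-\Pi_jG$ has the form $b\otimes\omega$ with such a $b$. So $P_jV_3'(G)\omega$ is a bilinear expression in $G$ and $\Pi_jG$, with coefficients smooth in $\omega$. Also, $P_j\dv S-\partial_r(P_jS\omega)$ is $r^{-1}$ times a combination of angular derivatives of $S$. Hence, on $\Lambda_j$,
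$$|P_j\dv S(\nabla u)|_k\lesssim\delta^2t^{2\eta}\bigl(t^{-7/4}w+t^{-1}w^2+t^\eta w^3\bigr)\lesssim\delta^2t^{-\nu-3/4}w,$$
because $w\lesssim1/t$ there and $\eta\le1/8$.\qed

\section{Proof of global existence}\label{s5}

We now prove Theorem \ref{thm1}. We use the standard local theory; see \cite{DH,ST}. Smooth, compatible, compactly supported data with $\nabla f$ small have a unique smooth local solution. It continues as long as $\nabla u$ stays small and a fixed Sobolev norm of $u'$ stays bounded. Data which are small in $H^k$, with $k$ large, give a solution of comparable size on $[0,1]$. For small solutions, signals travel with speed at most $2c_1$.

\subsection{The continuity argument}
Suppose that $\K$ has no quasimodes. With $\ell$ as in Proposition \ref{ext}, set
$$k_0=2\ell+3,\qquad M=16k_0+3,\qquad N=4M+12 .$$
We may enlarge $\ell$, so that $N$ suffices for the local theory. Multiplying the data by $\chi_1(x/R)$, $R\ge1$, preserves compatibility, and it preserves \eqref{data} up to a constant. By finite propagation speed, it is enough to treat compactly supported data, with bounds independent of the support. Uniqueness follows from the energy inequality in cones.

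Let $\delta=\ep^{3/4}$, and assume that on $[0,T]$, with $T\ge1$,
\begin{equation}\label{boot}
\sup\,(1+t)|u'|_1+\|u\|_{0,3/4}\le\delta .
\end{equation}
For small $\ep$ this holds when $T=1$. Indeed, the local theory and finite propagation speed give $|u'|+|\partial u'|\lesssim\ep\la x\ra^{-2}$ for $t\le1$. We shall show that \eqref{boot} implies
\begin{equation}\label{goal}
\|u\|_{1,1}\lesssim\ep .
\end{equation}
For small $\ep$, this improves \eqref{boot} by a factor of two. Together with \eqref{high}, it shows that the solution is global. It also gives \eqref{decay}.

\subsection{Proof of \eqref{goal}}
By \eqref{boot} and Proposition \ref{energy}, on every cell we have
$$|\nabla u|\lesssim\delta w,\qquad|\nabla u|_{M-3}\lesssim\delta\la t\ra^{1/4}\lesssim\delta\la t+r\ra^2w .$$
On a cell in $\{r\ge2\}$ which meets $\Lambda_j$, we also have $|\Pi_j\nabla u|\lesssim\delta\la t\ra^{-7/4}$. If the cell is not contained in $\Lambda_j$, this is because $w\lesssim\la t\ra^{-7/4}$ on it. Since $2k_0/(M-3)=1/8$, interpolation on cells gives
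$$|\nabla u|_{k_0}\lesssim\delta\la t+r\ra^{1/8}w,\qquad|\Pi_j\nabla u|_{k_0}\lesssim\delta t^{1/8-7/4}\ \text{ on }\Lambda_j .$$
Lemma \ref{nullform} with $\nu=3/4$ now yields $[Lu]_{2\ell+2,3/4}\lesssim\delta^2\le\ep$. The last two terms in Proposition \ref{ext} are $O(\ep)$, by \eqref{data}, \eqref{initial} and the first bound in \eqref{high}. Therefore
$$\|u\|_{\ell+2,3/4}\lesssim\ep .$$
The factor $\la t+r\ra^{1/8}$ has now been removed, so we may apply Lemma \ref{nullform} again with $\nu=1$. It gives $[Lu]_{\ell+1,1}\lesssim\ep^2$. A second use of Proposition \ref{ext} proves \eqref{goal}.

\subsection{The converse}
Suppose that $u_\lambda$ satisfies \eqref{quasi}. Suppose also that, for some $\ep_0,N,C$ and $\sigma>0$, all compatible data satisfying \eqref{data} have global solutions with $|\partial u|+|\partial^2u|\le C\ep(1+t)^{-\sigma}$.

For $g\in C_c^\infty(\D)$, the data $(0,\ep g)$ are compatible. On bounded time intervals, the nonlinearity is $O(\ep^2)$ and has bounded support. So $\ep^{-1}\partial_tu\to\cos(t\sqrt A)g$ in $L^2$ as $\ep\to0$. For $g$ supported in a fixed ball, it follows that
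\begin{equation}\label{lin}
\|\cos(t\sqrt A)g\|_{L^\infty}\lesssim(1+t)^{-\sigma}\|g\|_{C^N}.
\end{equation}

Elliptic regularity gives $\|u_\lambda\|_{C^k}\lesssim\lambda^{k+2}$. Let $g$ be $u_\lambda$, smoothly cut off at distance $\lambda^{-5}$ from $\Gamma$. Then $\la g,u_\lambda\ra\to1$ and $\|g\|_{C^N}\lesssim\lambda^{5N+2}$. Choose $t\approx\lambda^{(5N+3)/\sigma}$ with $\cos(t\lambda)=1$. By \eqref{persist},
$$\la\cos(t\sqrt A)g,u_\lambda\ra=\la g,\cos(t\sqrt A)u_\lambda\ra\to1 .$$
By \eqref{lin}, the same quantity is $O(\lambda^{-1})$. This contradiction completes the proof of Theorem \ref{thm1}.\qed

\end{document}
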